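\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{^{\rm T}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}
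\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bGa}{\mathbf{\Gamma}}\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}

\title{The Worst Case of Column Subset Selection\\ for a Prescribed Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to leading order and for every prescribed list of singular values, how many columns are needed in the worst case to approximate a matrix within a given spectral norm error. The answer is an explicit number $N$. Every matrix with these singular values has a good set of at most $N$ columns, and some matrix with these singular values requires $N-O(N^{11/12})$ columns, with an absolute implied constant. When the rank is $O(N)$ the gap is $O(N^{3/4})$, and this order is optimal for matrices of full column rank. The corresponding error bound holds for every number of selected columns and strictly improves the bound of Cai, Xu and Xu. For spectra with power-law decay we obtain the exact asymptotic constant of the worst-case error. The lower bound rests on a dimension-free estimate for the probability that a quadratic form is nonnegative on a random subspace. The upper bound comes with a deterministic polynomial-time algorithm.
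\end{abstract}

\section{Introduction}

\subsection{The column subset selection problem}

In column subset selection, a matrix $\bA\in\R^{n\times d}$ is approximated by its projection onto the span of a few of its own columns. For $S\subset[d]:=\{1,\ldots,d\}$, let $\bA_S$ consist of the columns indexed by $S$, let $\bA_S^\dagger$ be its pseudoinverse, and put
\[
\err(\bA,S):=\Vert\bA-\bA_S\bA_S^\dagger\bA\Vert_2^2,
\qquad
K_\varepsilon(\bA):=\min\{|S|:\err(\bA,S)\le\varepsilon\}.
\]
Guarantees for this problem are usually expressed through the singular values of $\bA$. We ask for the best guarantee of this kind.

\begin{problem}\label{pr}
Given $\lambda=(\lambda_1\ge\cdots\ge\lambda_t>0)$, let $\mathcal M(\lambda)$ be the set of real matrices $\bA$ of rank $t$, of any size, such that $\bA\T\bA$ has positive eigenvalues $\lambda_1,\ldots,\lambda_t$. Determine
\[
W_k(\lambda):=\sup_{\bA\in\mathcal M(\lambda)}\ \min_{|S|=k}\err(\bA,S)
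\qquad\text{and}\qquad
\max_{\bA\in\mathcal M(\lambda)}K_\varepsilon(\bA).
\]
\end{problem}

Cai, Xu and Xu \cite[Theorem 1.1]{CXX} bounded $W_k(\lambda)$ using interlacing polynomials. Suppose that $\lambda_t<\lambda_1$, and set
\[
\alpha^{-1}=\frac1t\sum_{i=1}^t\lambda_i^{-1},\qquad
\beta=\frac{\lambda_t^{-1}-\alpha^{-1}}{\lambda_t^{-1}-\lambda_1^{-1}},\qquad
\gamma_k=\bigg(\sqrt{\frac kt}-\sqrt{\frac{\beta}{1-\beta}\Big(1-\frac kt\Big)}\bigg)^2 .
\]
Their theorem states that
\begin{equation}\label{eq:cxx}
W_k(\lambda)\le B_k(\lambda):=\frac{\lambda_1}{1+(\lambda_1/\alpha-1)\gamma_k}
\qquad\text{for }\beta t\le k<t.
\end{equation}
This bound depends only on $t,\lambda_1,\lambda_t$ and $\alpha$. It gives no information for $k<\beta t$, and a single small eigenvalue can push $\beta$ close to $1$.

\subsection{Our contributions}

For $1\le k<t$, define $E_k(\lambda)$ by
\begin{equation}\label{eq:E}
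\frac1{E_k(\lambda)}:=\sup_{b<1/\lambda_1}\Big(b+\frac{k+1}{\Phi(b)}\Big),
\qquad
\Phi(b):=\sum_{i=1}^t\frac{1}{\lambda_i^{-1}-b}.
\end{equation}
Letting $b\to1/\lambda_1$ shows that $E_k(\lambda)\le\lambda_1$. For $0<\varepsilon<\lambda_1$, define
\begin{equation}\label{eq:N}
N_\varepsilon(\lambda):=\min_{0\le\theta<\lambda_1/(\lambda_1-\varepsilon)}\ \sum_{i=1}^t\frac{\lambda_i}{(1-\theta)\lambda_i+\theta\varepsilon}\ \in[1,t].
\end{equation}
Our upper bound places no condition on the spectrum.

\begin{theorem}\label{thm:upper}
Let $\bA\in\mathcal M(\lambda)$.
\begin{enumerate}
\item[(i)] For every $1\le k<t$ there is a set $S$ of size $k$ with $\operatorname{rank}(\bA_S)=k$ and $\err(\bA,S)\le E_k(\lambda)$.
\item[(ii)] For every $0<\varepsilon<\lambda_1$ we have $K_\varepsilon(\bA)\le N_\varepsilon(\lambda)$.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:compare} shows that $E_k(\lambda)\le B_{k+1}(\lambda)<B_k(\lambda)$ whenever \eqref{eq:cxx} applies. It also gives, for all $0\le r\le k$,
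\begin{equation}\label{eq:tail}
E_k(\lambda)\le\frac{\lambda_{r+1}+\cdots+\lambda_t}{(\sqrt{k+1}-\sqrt r)^2}.
\end{equation}

Our main result is that Theorem \ref{thm:upper} is asymptotically optimal, with leading constant $1$, for \emph{every} spectrum.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $\lambda_1\ge\cdots\ge\lambda_t>0$, let $0<\varepsilon<\lambda_1$, and put $N=N_\varepsilon(\lambda)$. Then some $t\times t$ matrix $\bA\in\mathcal M(\lambda)$ satisfies
\[
K_\varepsilon(\bA)\ \ge\ N-\min\Big\{60\,N^{3/4}\log^{1/4}\frac{et}{N},\ \ C\,N^{11/12}\Big\}.
\]
\end{theorem}

Thus $\max_{\bA}K_\varepsilon(\bA)=(1-O(N^{-1/12}))N$, uniformly in $t$, $\lambda$ and $\varepsilon$. In terms of the error, this reads as follows.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] There is an absolute constant $C'$ such that, if $k\ge1$ and $k':=k+\lceil C'k^{11/12}\rceil<t$, then
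\[
E_{k'}(\lambda)\le W_k(\lambda)\le E_k(\lambda).
\]
\item[(ii)] Fix $s>1$ and let $\lambda_i=i^{-s}$. If $k\to\infty$ and $t/k\to\infty$, then
\[
W_k(\lambda)=(1+o(1))\,(s-1)^{1-s}\Big(\frac{\pi}{\sin(\pi/s)}\Big)^{s}k^{-s}.
\]
\end{enumerate}
\end{corollary}

For example, when $\lambda_i=i^{-2}$, the worst-case squared error of the best $k$ columns is asymptotically $\pi^2$ times that of the best rank-$k$ approximation. The bound \eqref{eq:cxx} does not apply in the regime of (ii), since there $\beta\to s/(s+1)$.

If $t=O(N)$, the gap in Theorem \ref{thm:lower} is $O(N^{3/4})$. The next theorem shows that this order cannot be reduced.

\begin{theorem}\label{thm:gap}
Let $m\ge1$ be an integer and $t=25m^2+m$. Let $\lambda$ consist of $m$ copies of $3$ and $t-m$ copies of $1$, and let $\varepsilon=3/2$. Then $N=N_\varepsilon(\lambda)\ge t/2$, and every $\bA\in\mathcal M(\lambda)$ with $t$ columns satisfies
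$K_\varepsilon(\bA)\le N-\frac16N^{3/4}$.
\end{theorem}

Finally, the upper bound is constructive. Let $w>2$ be an admissible exponent for matrix multiplication.

\begin{theorem}\label{thm:alg}
Given an $n\times d$ matrix $\bA\in\mathcal M(\lambda)$, an integer $1\le k<t$ and a number $b<1/\lambda_1$, Algorithm \ref{alg} uses $O(ndt+kdt^{w-1})$ arithmetic operations and returns a set $S$ of size $k$ with
$\err(\bA,S)^{-1}\ge b+(k+1)/\Phi(b)$.
\end{theorem}

The function $t/\Phi(b)$ is a harmonic mean of positive affine functions. Hence $b+(k+1)/\Phi(b)$ is concave, and a nearly optimal $b$ can be found by a one-dimensional search.

\subsection{Comparison with related works}

\subsubsection{Upper bounds for column subset selection}

The closest work is \cite{CXX}. Besides \eqref{eq:cxx}, it gives an algorithm whose cost for $d\ge n$ is $O(kdn^w)$ up to a logarithmic factor. The sequel \cite{CXX2} treats selection from a second source matrix, and refers back to \cite{CXX} for the present case. Boutsidis, Drineas and Magdon-Ismail \cite{BDM} bound the error of $k>r$ columns in terms of $\lambda_{r+1}$. The results of Cohen, Nelson and Woodruff \cite{CNW} give error $O(\lambda_{r+1}+r^{-1}\sum_{i>r}\lambda_i)$ with $O(r)$ columns. Thus the order $k^{-s}$ in Corollary \ref{cor} was known, and our contribution there is the exact constant.

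Many recent bounds use the effective dimension $d_{\rm eff}=\sum_i\lambda_i/(\lambda_i+\varepsilon)$. Epperly \cite{Epp} shows that randomly pivoted Cholesky, a much cheaper algorithm than ours, reaches error $\varepsilon$ with probability at least $1-\delta$ after $30d_{\rm eff}\log(16d_{\rm eff}/\delta)$ steps. For comparison, $\theta=1/2$ in \eqref{eq:N} gives $N_\varepsilon(\lambda)\le2d_{\rm eff}$.

\subsubsection{Lower bounds}

The lower bounds in \cite{BDM}, and those for the Frobenius norm in \cite{DKM}, concern specially designed spectra. In \cite{CXX}, the bound \eqref{eq:cxx} is shown to be asymptotically sharp for the example of \cite{BDM}, and sharp up to a constant factor for power laws when $k$ is a large enough fraction of $t$. We know of no earlier asymptotically exact lower bound for arbitrary spectra.

Our optimality statement concerns the number of columns. It does not determine $W_k(\lambda)$ when $E_k(\lambda)$ drops sharply between $k$ and $k'$, as can happen at a large spectral gap. In that situation the classical bound $(1+k(d-k))\lambda_{k+1}$ of rank-revealing QR \cite{GE} remains relevant, and its improvement is tied to the conjecture of Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ}. See \cite{SP,Sun} for the status of that conjecture, which we do not address.

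\subsubsection{Restricted invertibility and random compressions}

For matrices of full column rank, column subset selection is equivalent to restricted invertibility \cite[Section 2.4]{CXX}. The barrier method of Batson, Spielman and Srivastava \cite{BSS} was applied to the latter problem in \cite{SS,MSS3,Rav}. Theorem \ref{thm:upper} is another application of that method. It can also be obtained by combining \cite[Theorem 1.3]{CXX} with the barrier estimate for derivatives used in \cite{MSS5,Rav}, keeping the whole spectrum in the potential. The principal novelty here is the converse, Theorem \ref{thm:lower}.

The variational formula \eqref{eq:E} has the form of the spectral edge of a free compression (see \cite{NS} for this notion), which suggests using a randomly rotated matrix as the hard instance. To defeat all subsets at once, one needs strong small deviation bounds at this edge. Such bounds are known for the Hermite and Laguerre ensembles \cite{LR}. We need one that is uniform over spectra and independent of the dimension.

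\subsection{Technical overview}

For the upper bound we track the trace of $\bG(\bI-b\bG)^{-1}$, where $\bG$ is the Gram matrix of the residual. Each selected column lets us increase $b$ by a fixed amount while this trace stays below its initial value.

For the lower bound we construct a symmetric matrix with eigenvalues $x_i=\varepsilon/\lambda_i-1$ that has no large positive semidefinite principal submatrix. The main tool is Theorem \ref{thm:random}. If the smallest $x_i$ has multiplicity $j$, it bounds the probability that the quadratic form is nonnegative on a random subspace of codimension $N-3\sqrt{jN}$ by $e^{-j^2/384}$. This beats a union bound once $j$ is of order $\sqrt{N\log(et/N)}$. The proof is an integration by parts on the Grassmannian, in the spirit of the Dyson--Schwinger equations of random matrix theory \cite{Gui}.

A general spectrum has no such multiplicity. We therefore split it into two blocks, one with a highly repeated smallest entry and one with a single negative entry, and treat the second by an explicit construction. To remove the dependence on $t$, we group the very small singular values and count only how many columns are taken from each group.

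\subsection{Organization}

Section \ref{sec:pre} reformulates the problem and collects elementary tools. Section \ref{sec:upper} proves Theorems \ref{thm:upper} and \ref{thm:alg}. Section \ref{sec:random} contains the estimate for random subspaces. Section \ref{sec:lower} proves Theorem \ref{thm:lower}, Corollary \ref{cor} and Theorem \ref{thm:gap}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $\bQ_S=\bI-\bA_S\bA_S^\dagger$. The principal submatrix of $\bM$ on $S$ is $\bM(S)$, and $S^C$ is the complement of $S$. The symbol $\succeq$ denotes the positive semidefinite order, and the empty matrix counts as positive semidefinite. We put $u_+=\max\{u,0\}$. A \emph{list} $x=(x_1,\ldots,x_t)$ is a finite multiset of real numbers, and $x_J$ is the sublist indexed by $J$. Constants implied by $O(\cdot)$ in Section \ref{sec:lower} are absolute.

\subsection{Reduction to principal submatrices}

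For a real symmetric matrix $\bM$, let $\kappa(\bM)$ be the least size of a set $S$ with $\bM(S^C)\succeq0$. Let $K(x)$ be the maximum of $\kappa(\bM)$ over all $\bM$ with eigenvalue list $x$. If $x$ has a negative entry, define
\[
F_x(\theta):=\sum_{i=1}^t\frac1{1+\theta x_i}\quad\text{for }0\le\theta<\frac1{|\min_ix_i|},
\qquad N(x):=\min_\theta F_x(\theta).
\]
The function $F_x$ is convex and tends to infinity at the right endpoint, and $1\le N(x)\le t$. Both $K(x)$ and $N(x)$ are unchanged when $x$ is multiplied by a positive number.

Suppose that $\bA\in\mathcal M(\lambda)$ has $t$ columns, and let $\bM=\varepsilon(\bA\T\bA)^{-1}-\bI$. The matrix $\bA\T\bQ_S\bA$ vanishes outside $S^C\times S^C$. On that block it is a Schur complement of $\bA\T\bA$, equal to the inverse of $(\bA\T\bA)^{-1}(S^C)$. Hence $\err(\bA,S)\le\varepsilon$ if and only if $\bM(S^C)\succeq0$. This is the equivalence observed in \cite{CXX}, and it gives
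\begin{equation}\label{eq:dict}
K_\varepsilon(\bA)=\kappa(\bM),\qquad N_\varepsilon(\lambda)=N(x),\qquad\text{where }x_i=\varepsilon/\lambda_i-1 .
\end{equation}
Every symmetric $\bM$ with these eigenvalues arises in this way, from $\bA=\sqrt\varepsilon\,(\bI+\bM)^{-1/2}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $J_1,\ldots,J_p$ are disjoint, then $K(x)\ge\sum_aK(x_{J_a})$. In particular, $K(x)$ is at least the number of negative entries.
\item[(ii)] Deleting or increasing entries does not increase $K(x)$. It does not increase $N(x)$ either, provided a negative entry remains.
\item[(iii)] If $x$ has a negative entry, then $K(x)\le N(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\kappa$ is additive on direct sums, which gives (i) and the claim on deleting entries for $K$. Lowering eigenvalues while keeping the eigenvectors lowers every principal submatrix, which gives the claim on increasing entries. Both operations can only enlarge the domain of $F_x$ and lower its values, so (ii) follows. For (iii), rescale $x$ so that all entries exceed $-1$. Then apply \eqref{eq:dict} and Theorem \ref{thm:upper}(ii), whose proof does not use this section.
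\end{proof}

\subsection{A rounding lemma}

When all negative entries are equal, $K(x)$ controls a rounding problem. We will use this for both lower and upper bounds.

\begin{lemma}\label{lem:round}
Let $q_1,\ldots,q_l\in(0,1)$ and $Q=\sum_iq_i$. Let $x$ consist of $m\ge1$ copies of $-1$ and the numbers $q_i^{-1}-1$. For any $\bu_1,\ldots,\bu_l\in\R^m$ there is a set $S\subset[l]$ with $|S|\le K(x)$ and
\begin{equation}\label{eq:round}
\sum_{i\in S}\bu_i\bu_i\T\succeq\sum_{i=1}^lq_i\bu_i\bu_i\T .
\end{equation}
Moreover,
\begin{equation}\label{eq:sandwich}
\max\{m,Q\}\le K(x)\le N(x)\le(\sqrt m+\sqrt Q)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(ii) we may decrease $m$ and assume that the $\bu_i$ span $\R^m$. After an invertible linear change of variables, $\sum_i(1-q_i)\bu_i\bu_i\T=\bI$. Let $\bU$ have rows $\bu_i\T$, let $\bD=\diag(q_i^{-1}-1)$, and set
\[
\bM=\bD^{1/2}(\bI-\bU\bU\T)\bD^{1/2}.
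\]
Since $\bU\T\bD(\bD+\bI)^{-1}\bU=\bI$, we have $\bM\succeq-\bI$. Since $\bD-\bM$ has rank $m$, the $(m+i)$-th smallest eigenvalue of $\bM$ is at least the $i$-th smallest eigenvalue of $\bD$. So the spectrum of $\bM$ arises from $x$ by deleting and increasing entries, and $\kappa(\bM)\le K(x)$. The condition $\bM(S^C)\succeq0$ is equivalent to $\sum_{i\notin S}\bu_i\bu_i\T\preceq\bI$, which is \eqref{eq:round}.

Taking all $\bu_i$ equal and nonzero gives $K(x)\ge Q$. Finally, $F_x(\theta)\le m/(1-\theta)+Q/\theta$ on $(0,1)$, and the infimum of the right side is $(\sqrt m+\sqrt Q)^2$. The rest of \eqref{eq:sandwich} is in Lemma \ref{lem:basic}.
\end{proof}

\begin{lemma}\label{lem:one}
If $x$ has exactly one negative entry, then $K(x)\ge N(x)-2\sqrt{N(x)}$.
\end{lemma}

\begin{proof}
Rescale the negative entry to $-1$. The inequalities \eqref{eq:sandwich} remain valid when some $q_i$ equal $1$: the upper bound has the same proof, and the lower bound follows by increasing the zero entries slightly and taking a limit. Hence $K(x)\ge Q\ge(\sqrt{N(x)}-1)^2$.
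\end{proof}

\subsection{Splitting a list}

Let $x$ have a negative entry, and let $u_1,\ldots,u_t\ge0$ be weights with $\sum_iu_i^2x_i\le0$. Put
\[
\nu(J):=\sum_{i\in J}(2u_i-u_i^2).
\]
Given a partition of the indices of the negative entries into nonempty classes $I_1,\ldots,I_p$, we form \emph{blocks} $J_a\supset I_a$ as follows. Starting at $0$, lay down consecutive closed intervals of lengths $\sum_{i\in I_a}u_i^2|x_i|$ for $a=1,\ldots,p$. Starting again at $0$, lay down consecutive closed intervals of lengths $u_i^2x_i$ for the nonnegative entries, in increasing order of $x_i$. Add each nonnegative entry to the first class whose interval contains its own, and discard it if there is no such class.

\begin{lemma}\label{lem:split}
The blocks satisfy $\sum_{i\in J_a}u_i^2x_i\le0$ and $N(x_{J_a})\ge\nu(J_a)$. Moreover, $\sum_a\nu(J_a)\ge\nu([t])-p+1$.
\end{lemma}

\begin{proof}
The first inequality holds by construction. The second follows by summing $1/z\ge2u_i-u_i^2z$, with $z=1+\theta x_i>0$, over $i\in J_a$. The interval of a discarded entry has one of the $p-1$ class boundaries in its interior. So at most $p-1$ entries are discarded, and each has $2u_i-u_i^2\le1$.
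\end{proof}

\section{Proof of Theorem \ref{thm:upper} and a Deterministic Algorithm}\label{sec:upper}

\subsection{The barrier step: proof of Theorem \ref{thm:upper}}

For $\bG\succeq0$ and $b\Vert\bG\Vert_2<1$, let $f_b(\bG):=\bG(\bI-b\bG)^{-1}$. This matrix is positive semidefinite and has the same kernel as $\bG$. For an index with $\bG_{ii}>0$, write $\bG/i:=\bG-\bG\be_i\be_i\T\bG/\bG_{ii}$. If $\bG=\bA\T\bQ_S\bA$, then $\bG/i=\bA\T\bQ_{S\cup\{i\}}\bA$, and the rank drops by one.

\begin{lemma}\label{lem:step}
Let $\bG\succeq0$ have rank at least $2$. Suppose that $b\Vert\bG\Vert_2<1$ and $\Tr f_b(\bG)\le\varphi$, and put $b'=b+1/\varphi$. Then $b'\Vert\bG\Vert_2<1$. If $\bR=f_{b'}(\bG)$ and $i$ maximizes $(\bR^2)_{ii}/\bR_{ii}$ among the indices with $\bR_{ii}>0$, then $\Tr f_{b'}(\bG/i)\le\varphi$.
\end{lemma}

\begin{proof}
The largest eigenvalue of $f_b(\bG)$ is $(\Vert\bG\Vert_2^{-1}-b)^{-1}$. It is less than $\varphi$ because the rank is at least $2$, and this gives the first claim. The Sherman--Morrison formula and the identity $\bG+b'\bG\bR=\bR$ give $f_{b'}(\bG/i)=\bR/i$. Therefore
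\[
\Tr f_{b'}(\bG/i)=\Tr\bR-\frac{(\bR^2)_{ii}}{\bR_{ii}}\le\Tr\bR-\frac{\Tr\bR^2}{\Tr\bR}.
\]
If $\bR$ has eigenvalues $a_l$, then $f_b(\bG)$ has eigenvalues $a_l/(1+a_l/\varphi)$. By Cauchy--Schwarz,
\[
(\Tr\bR)^2\le\sum_l\frac{a_l}{1+a_l/\varphi}\cdot\sum_la_l(1+a_l/\varphi)\le\varphi\Tr\bR+\Tr\bR^2 .
\]
The two displays prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(i) Fix $b<1/\lambda_1$ and let $\varphi=\Phi(b)$. Starting from $\bA\T\bA$, apply Lemma \ref{lem:step} $k$ times, which is possible because $k<t$. This selects a set $S$ of $k$ independent columns. The final matrix $\bG=\bA\T\bQ_S\bA$ is nonzero, and $b_k=b+k/\varphi$ satisfies $b_k\Vert\bG\Vert_2<1$ and $\Tr f_{b_k}(\bG)\le\varphi$. Considering the largest eigenvalue alone gives
\begin{equation}\label{eq:out}
\err(\bA,S)^{-1}=\Vert\bG\Vert_2^{-1}\ge b+(k+1)/\Phi(b).
\end{equation}
The best set of $k$ independent columns therefore satisfies \eqref{eq:out} for every $b$.

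(ii) Write $N=N_\varepsilon(\lambda)$. If $N=t$, take $t$ independent columns. If $N<t$, the minimizer $\theta$ in \eqref{eq:N} is positive and $N>1$. The number $b=(1-1/\theta)/\varepsilon$ satisfies $b<1/\lambda_1$ and $\Phi(b)=\theta\varepsilon N$, so $b+N/\Phi(b)=1/\varepsilon$. Hence, for $1\le k<t$,
\begin{equation}\label{eq:inverse}
N<t\ \text{ and }\ N\le k+1\quad\Longrightarrow\quad E_k(\lambda)\le\varepsilon .
\end{equation}
Now apply (i) with $k=\lceil N\rceil-1$.
\end{proof}

\subsection{Explicit estimates}

\begin{prop}\label{prop:compare}
The bound \eqref{eq:tail} holds. If $\lambda_t<\lambda_1$ and $\beta t\le k<t$, then $E_k(\lambda)\le B_{k+1}(\lambda)<B_k(\lambda)$, where $B_t$ is given by the same formula as in \eqref{eq:cxx}.
\end{prop}

\begin{proof}
Let $\tau=\sum_{i>r}\lambda_i$. For $r=0$, take $b=0$ in \eqref{eq:E}. For $r\ge1$, take $b=-c$ with $c=(\sqrt{r(k+1)}-r)/\tau$ and use $\Phi(-c)\le r/c+\tau$. This gives \eqref{eq:tail}.

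Next put $D=\lambda_t^{-1}-\lambda_1^{-1}$ and $\rho=(k+1)/t\in(\beta,1]$, and write $b=\lambda_1^{-1}-D(v-\beta)$ with $v>\beta$. The numbers $\lambda_i^{-1}$ lie in $[\lambda_1^{-1},\lambda_t^{-1}]$ and have mean $\beta\lambda_1^{-1}+(1-\beta)\lambda_t^{-1}$. By convexity,
\[
\Phi(b)\le\frac tD\Big(\frac{\beta}{v-\beta}+\frac{1-\beta}{v+1-\beta}\Big),
\]
and so
\[
b+\frac{k+1}{\Phi(b)}\ge\lambda_1^{-1}+D\Big(\beta(1-\rho)+\rho(1-\beta)-(1-\rho)v-\frac{\rho\beta(1-\beta)}{v}\Big).
\]
Take $v=\sqrt{\rho\beta(1-\beta)/(1-\rho)}>\beta$, or let $v\to\infty$ if $\rho=1$. The bracket becomes $(1-\beta)\gamma_{k+1}$. Since $D(1-\beta)=\alpha^{-1}-\lambda_1^{-1}$, we get $E_k\le B_{k+1}$. Finally, $\gamma_k$ is strictly increasing for $\beta t\le k\le t$.
\end{proof}

\subsection{The algorithm and the proof of Theorem \ref{thm:alg}}

\begin{algorithm}[ht]
\caption{Column selection with a moving barrier}\label{alg}
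\begin{algorithmic}[1]
\Require $\bA\in\R^{n\times d}$ of rank $t$; $1\le k<t$; $b<1/\lambda_1$.
\State Compute $\bB=[\bb_1,\ldots,\bb_d]\in\R^{t\times d}$ with $\bB\T\bB=\bA\T\bA$.
\State Set $S=\emptyset$ and $\varphi=\Tr f_b(\bB\bB\T)$.
\For{$l=1,\ldots,k$}
\State Set $b\gets b+1/\varphi$ and $\bZ=(\bI-b\bB\bB\T)^{-1}$.
\State Among the indices with $\bb_i\ne0$, find $i$ maximizing $\bb_i\T\bZ\bB\bB\T\bZ\bb_i\,/\,\bb_i\T\bZ\bb_i$.
\State Set $S\gets S\cup\{i\}$ and $\bB\gets\bB-\bb_i\bb_i\T\bB/\Vert\bb_i\Vert^2$.
\EndFor
\State \Return $S$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The algorithm maintains $\bB\T\bB=\bA\T\bQ_S\bA$, and $f_b(\bB\T\bB)=\bB\T\bZ\bB$. So Line 5 is the rule of Lemma \ref{lem:step}, and \eqref{eq:out} holds. Line 1 takes $O(ndt)$ operations by Gram--Schmidt. Each iteration needs one $t\times t$ inversion and a bounded number of matrix products with dimensions at most $t,t,d$. These take $O(dt^{w-1})$ operations.
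\end{proof}

\section{Quadratic Forms on Random Subspaces}\label{sec:random}

This section is devoted to the following estimate. Its proof is given after two lemmas.

\begin{theorem}\label{thm:random}
Let $\bX$ be a real symmetric $t\times t$ matrix with eigenvalue list $x$. Suppose that its smallest eigenvalue is negative and has multiplicity at least $j$, where $j$ is an integer with $\sqrt N\le j\le N/100$ and $N=N(x)$. If $L\subset\R^t$ is a uniformly random subspace of codimension $k\le N-3\sqrt{jN}$, then
\[
\mathbb P\big[\bv\T\bX\bv\ge0\text{ for all }\bv\in L\big]\le e^{-j^2/384}.
\]
\end{theorem}

\subsection{A divergence formula}

Fix a symmetric matrix $\bY$ and $1\le k<t$. For a subspace $L$ of codimension $k$, let $\bP$ be the orthogonal projection onto $L$, and let $\bP^\perp=\bI-\bP$. Let $\mu_1\le\cdots\le\mu_{t-k}$ be the eigenvalues of the compression of $\bY$ to $L$, with orthonormal eigenvectors $\bv_a\in L$. On the open set $\{\mu_1>0\}$ of the Grassmannian, define
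\[
\bGa:=\sum_a\mu_a^{-1}\bv_a\bv_a\T,\qquad g:=\Tr\bGa,\qquad c_a(\bB):=\bv_a\T(\mu_a\bI-\bY)\bB\bv_a .
\]
The tangent vectors at $L$ are the matrices $\bH=\bP^\perp\bH\bP$, where $\bH$ is the velocity of the curve $\tau\mapsto(\bI+\tau\bH)L$. The Frobenius inner product is an invariant Riemannian metric, whose normalized volume is the uniform measure. We write $\partial_\bH$ for the derivative in the direction $\bH$. The covariant derivative of a vector field $\bV$ is $\nabla_\bH\bV=\bP^\perp(\partial_\bH\bV)\bP$, as one sees from the embedding $L\mapsto\bP$.

\begin{lemma}\label{lem:div}
For a fixed symmetric matrix $\bB$, the vector field $\bV_\bB:=\bP^\perp\bB\bGa$ satisfies
\begin{align}
\dv\bV_\bB&=g\Tr\bB-\Tr[(g\bY+k\bI)\bB\bGa]+\sum_a\mu_a^{-2}c_a(\bB),\label{eq:div}\\
\partial_{\bV_\bB}g&=2\sum_a\mu_a^{-3}c_a(\bB),\qquad
\partial_{\bV_\bB}\mu_1=-2\mu_1^{-1}c_1(\bB).\label{eq:speed}
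\end{align}
The last identity holds wherever the Lipschitz function $\mu_1$ is differentiable.
\end{lemma}

\begin{proof}
For any basis matrix $\bE$ of $L$ we have $\bP=\bE(\bE\T\bE)^{-1}\bE\T$ and $\bGa=\bE(\bE\T\bY\bE)^{-1}\bE\T$. Replacing $\bE$ by $(\bI+\tau\bH)\bE$ and differentiating gives
\[
\partial_\bH\bP=\bH+\bH\T,\qquad
\partial_\bH\bGa=(\bI-\bGa\bY)\bH\bGa+\bGa\bH\T(\bI-\bY\bGa).
\]
Taking the trace, $\partial_\bH g=-2\sum_a\mu_a^{-2}\bv_a\T\bY\bH\bv_a$. The Rayleigh quotient of $(\bI+\tau\bH)\bv_1$ bounds $\mu_1$ from above, with equality at $\tau=0$. Hence $\partial_\bH\mu_1=2\bv_1\T\bY\bH\bv_1$ at points of differentiability. Since $\bP^\perp\bY\bv_a=(\bY-\mu_a\bI)\bv_a$, we have
\begin{equation}\label{eq:ca}
\bv_a\T\bY\bP^\perp\bB\bv_a=-c_a(\bB),
\end{equation}
and \eqref{eq:speed} follows. Next,
\[
\nabla_\bH\bV_\bB=-\bH\bB\bGa+\bP^\perp\bB(\bI-\bGa\bY)\bH\bGa-\bP^\perp\bB\bGa\bH\T\bY\bGa .
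\]
Let $\bw_1,\ldots,\bw_k$ be an orthonormal basis of $L^\perp$, and sum $\langle\bH,\nabla_\bH\bV_\bB\rangle$ over $\bH=\bw_l\bv_a\T$. The three terms contribute
\[
-k\Tr[\bB\bGa],\qquad g\Tr[\bB(\bI-\bGa\bY)\bP^\perp],\qquad-\sum_a\mu_a^{-2}\bv_a\T\bY\bP^\perp\bB\bv_a .
\]
Now \eqref{eq:div} follows from $(\bI-\bGa\bY)\bP=0$ and \eqref{eq:ca}.
\end{proof}

We next let $\bB$ depend on $L$ in a way that makes the divergence explicit.

\begin{lemma}\label{lem:field}
Suppose that $\bY$ has eigenvalue list $y$ with $\min_iy_i=-1$. Let $j>0$ and $0<\sigma\le1$, and put $\Psi(\theta):=(1-\theta)(F_y(\theta)-k)$. Define $\theta=\theta(g)\in(0,1)$ by
\begin{equation}\label{eq:theta}
g=k\theta+\frac j4\cdot\frac{\theta}{1-\theta}.
\end{equation}
There is a smooth vector field $\bV$ on $\{\mu_1>0\}$ such that, almost everywhere on $\{\mu_1\ge\sigma/2\}$,
\[
\dv\bV\ge g\Big(\Psi(\theta)-\frac j4-\frac{18}{\sigma^2\sqrt{kj}}\Big)
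\qquad\text{and}\qquad
\partial_\bV\mu_1\ge-\frac6\sigma .
\]
\end{lemma}

\begin{proof}
The right side of \eqref{eq:theta} increases from $0$ to $\infty$, with derivative $k+\frac{j}{4(1-\theta)^2}\ge\frac{\sqrt{kj}}{1-\theta}$. So $\theta(g)$ is smooth and $0<\theta'(g)\le(1-\theta)/\sqrt{kj}$. Put
\[
\bB_\theta=(1-\theta)(\bI+\theta\bY)^{-1},\qquad
\bB_\theta'=\frac{d\bB_\theta}{d\theta}=-(\bI+\bY)(\bI+\theta\bY)^{-2},
\]
and let $\bV=\bP^\perp\bB_{\theta(g)}\bGa$. We claim that
\begin{equation}\label{eq:cbounds}
0\le c_a(\bB_\theta)\le1+\mu_a,\qquad c_a(\bB'_\theta)\ge-\frac{(1+\mu_a)^2}{1-\theta}.
\end{equation}
Let $\eta$ be a random variable whose law is the spectral measure of $\bY$ at $\bv_a$. Then $\eta\ge-1$, $\mathbb E\eta=\mu_a$, and
\[
c_a(\bB_\theta)=\mathbb E\Big[(\mu_a-\eta)\frac{1-\theta}{1+\theta\eta}\Big],\qquad
-c_a(\bB_\theta')=\mathbb E\Big[(\mu_a-\eta)\cdot\frac{1+\eta}{1+\theta\eta}\cdot\frac1{1+\theta\eta}\Big].
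\]
The function $(1-\theta)/(1+\theta\eta)$ decreases in $\eta$ and takes values in $(0,1]$, which gives both bounds on $c_a(\bB_\theta)$. The second integrand is nonpositive for $\eta\ge\mu_a$. For $\eta<\mu_a$, its three factors are nonnegative and at most $1+\mu_a$, $1+\mu_a$ and $1/(1-\theta)$, respectively. This proves \eqref{eq:cbounds}.

On $\{\mu_1\ge\sigma/2\}$ we have $1+1/\mu_a\le3/\sigma$. So \eqref{eq:speed} gives $\partial_\bV\mu_1\ge-6/\sigma$. By the chain rule, \eqref{eq:speed} and \eqref{eq:cbounds},
\[
\dv\bV-\dv\bV_\bB\big|_{\bB=\bB_\theta}
=2\theta'(g)\sum_a\mu_a^{-3}c_a(\bB'_\theta)\ge-\frac{18g}{\sigma^2\sqrt{kj}} .
\]
The last sum in \eqref{eq:div} is nonnegative for $\bB=\bB_\theta$. Also, since $k\le g/\theta$ and $\Tr[\bB_\theta\bGa]\ge0$,
\[
\Tr[(g\bY+k\bI)\bB_\theta\bGa]\le\frac g\theta\Tr[(\bI+\theta\bY)\bB_\theta\bGa]=\frac{(1-\theta)g^2}{\theta}=g\Big((1-\theta)k+\frac j4\Big).
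\]
As $\Tr\bB_\theta=(1-\theta)F_y(\theta)$, the bound on $\dv\bV$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}}

\begin{proof}
Order and rescale the eigenvalues so that $-1=x_1\le\cdots\le x_t$. Put
\[
\delta=\sqrt{j/N}\le1/10,\qquad\Delta=\delta N=\sqrt{jN},\qquad\text{so that }\delta\Delta=j.
\]
A uniformly random subspace contains a uniformly random subspace of any smaller dimension, so we may assume $k=\lfloor N-3\Delta\rfloor$. The hypotheses imply $N\ge10^4$, $j\ge100$ and $N/2\le k<t$. We may also assume $x_{k+1}\ge0$, since otherwise the event is empty.

\medskip\noindent\emph{Step 1: a shift.}
Let $\theta_*$ minimize $F_x$, and let $\theta_1\in(\theta_*,1)$ satisfy $F_x(\theta_1)=N+\Delta$. Each term of $(1-\theta)F_x(\theta)$ is nonincreasing, so $(1-\theta_1)(N+\Delta)\le N$ and $\theta_1\ge\delta/2$. Set
\[
\sigma=\frac{\delta}{2\theta_1}\in[\delta/2,1],\qquad\bY=(1+\sigma)\bX+\sigma\bI .
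\]
The eigenvalues of $\bY$ are $y_i=(1+\sigma)x_i+\sigma$. The smallest is $-1$, with multiplicity at least $j$. The event in the theorem is $\{\mu_1\ge\sigma\}$.

We have $F_x(\theta)\ge N-\Delta+\Delta\theta/\theta_1$ on $[0,1)$. This follows from $F_x\ge N$ for $\theta\le\theta_1$, and from convexity for $\theta\ge\theta_1$. With $\tilde\theta=\theta(1+\sigma)/(1+\theta\sigma)\in[\theta,1)$, we obtain
\begin{equation}\label{eq:Fy}
F_y(\theta)=\frac{F_x(\tilde\theta)}{1+\theta\sigma}\ge\frac{N-\Delta+\Delta\theta/\theta_1}{1+\theta\sigma}\ge N-\Delta ,
\end{equation}
because $N\sigma\le\Delta/\theta_1$.

\medskip\noindent\emph{Step 2: lower bounds for $\Psi$.}
We claim that
\begin{equation}\label{eq:Psi}
\Psi\ge j\ \text{ on }(0,1),\qquad\Psi\ge\Delta\ \text{ on }(0,1/2].
\end{equation}
By \eqref{eq:Fy}, $\Psi(\theta)\ge2\Delta(1-\theta)$, which settles the range $\theta\le1-\delta$. For $\theta>1-\delta$, write $F_y(\theta)=j/(1-\theta)+F_0(\theta)$, where $F_0$ is the sum over $i>j$. Each term of $\theta F_0(\theta)$ is increasing, so \eqref{eq:Fy} gives
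\[
F_0(\theta)\ge(1-\delta)F_0(1-\delta)\ge(1-\delta)(N-\Delta-j/\delta)\ge N-3\Delta\ge k .
\]
Hence $\Psi(\theta)\ge j$ in this range too.

\medskip\noindent\emph{Step 3: a lower bound for $g$.}
Let $\theta_2=\theta_1/4$. The sum of the first $k$ terms of $F_x$ is convex, equals $k$ at $0$, and is at most $N+\Delta$ at $\theta_1$. At $\theta_2$ it is therefore at most $\frac34k+\frac14(N+\Delta)\le N-2\Delta$. Since $F_x(\theta_2)\ge N$, the remaining terms add up to at least $2\Delta$. For $i>k$ we have $x_i\ge0$, and thus $0<\theta_2y_i\le2(1+\theta_2x_i)$. Cauchy interlacing gives $\mu_a\le y_{k+a}$. So on $\{\mu_1>0\}$,
\begin{equation}\label{eq:g}
g\ge\sum_{i>k}\frac1{y_i}\ge\frac{\theta_2}2\sum_{i>k}\frac1{1+\theta_2x_i}\ge\frac{\theta_1\Delta}4 .
\end{equation}

\medskip\noindent\emph{Step 4: integration by parts.}
Let $\bV$ and $\theta=\theta(g)$ be as in Lemma \ref{lem:field}. We have
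\[
\sigma^2k^{1/2}j^{3/2}\ge\frac{j^{5/2}}{4\sqrt{2N}}\ge\frac{j^{3/2}}{4\sqrt2}>72 ,
\]
so $18/(\sigma^2\sqrt{kj})\le j/4$. By \eqref{eq:Psi}, $\dv\bV\ge g\Psi(\theta)/2$ on $\{\mu_1\ge\sigma/2\}$. If $\theta\ge1/2$, then $g\ge k/2\ge N/4$, and $g\Psi(\theta)\sigma^2\ge Nj\delta^2/16=j^2/16$. If $\theta\le1/2$, then \eqref{eq:Psi} and \eqref{eq:g} give $g\Psi(\theta)\sigma^2\ge\Delta^2\delta^2/(16\theta_1)\ge j^2/16$. In both cases,
\[
\dv\bV\ge\frac{j^2}{32\sigma^2}=\frac{6\zeta}\sigma,\qquad\text{where }\zeta:=\frac{j^2}{192\sigma}.
\]
Let $\chi=\exp\big(\zeta\min\{(\mu_1-\sigma/2)_+,\sigma/2\}\big)-1$ and $\mathcal U=\{\sigma/2<\mu_1<\sigma\}$. The field $\chi\bV$, extended by zero, is Lipschitz on the compact Grassmannian, so its divergence has mean zero. Almost everywhere, $\partial_\bV\chi=\zeta(\chi+1)\mathbf 1_{\mathcal U}\,\partial_\bV\mu_1$. Consequently
\[
\frac{6\zeta}\sigma\,\mathbb E\chi\le\mathbb E[\chi\dv\bV]=-\mathbb E[\partial_\bV\chi]\le\frac{6\zeta}{\sigma}\,\mathbb E[(\chi+1)\mathbf 1_{\mathcal U}].
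\]
Cancelling the contribution of $\chi$ on $\mathcal U$ leaves
\[
(e^{\zeta\sigma/2}-1)\,\mathbb P[\mu_1\ge\sigma]\le\mathbb P[\mathcal U]\le1-\mathbb P[\mu_1\ge\sigma].
\]
Thus $\mathbb P[\mu_1\ge\sigma]\le e^{-\zeta\sigma/2}=e^{-j^2/384}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower} and Its Sharpness}\label{sec:lower}

We begin with a normalization. Let $x_1\le\cdots\le x_t$ be a list with $x_1<0$, and let $N=N(x)$.

Suppose first that $F_x$ is minimized at $0$. Then $N=t$ and $\sum_ix_i\le0$. If the sum is zero, delete $x_t$ to make it negative. Every real symmetric matrix is orthogonally similar to one with constant diagonal. Here that diagonal is negative, so no nonempty principal submatrix is positive semidefinite. Hence $K(x)\ge N-1$, which suffices for both propositions below.

Otherwise, rescale $x$ so that the minimizer is $1$. Then all $x_i>-1$ and $F_x'(1)=0$. The numbers $r_i:=1/(1+x_i)$ satisfy $r_i^2x_i=r_i-r_i^2$, and so
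\begin{equation}\label{eq:norm}
\sum_ir_i^2x_i=0,\qquad\sum_ir_i=\sum_ir_i^2=N .
\end{equation}

\subsection{The bound with exponent $3/4$}

\begin{prop}\label{prop:A}
If $x$ has $t$ entries, at least one of them negative, and $N=N(x)$, then $K(x)\ge N-60N^{3/4}\log^{1/4}(et/N)$.
\end{prop}

\begin{proof}
Assume \eqref{eq:norm}. Put $\Lambda=\log(et/N)\ge1$ and $j=\lceil20\sqrt{N\Lambda}\rceil$. Let $m$ be the number of negative entries, and let $l=\min\{m,j+1\}$. Form $x'$ by increasing $x_2,\ldots,x_l$ to $x_l$, so that $K(x)\ge K(x')$. We move the weight of these entries to $x_1$ by setting
\[
u_1=\Big(\sum_{i\le l}r_i^2\Big)^{1/2},\qquad u_2=\cdots=u_l=0,\qquad u_i=r_i\quad(i>l).
\]
Then $\sum_iu_i^2x_i'\le0$ and $\sum_iu_i^2=N$. By Cauchy--Schwarz,
\[
\nu([t])\ge N-2\sum_{i=2}^lr_i\ge N-2\sqrt{jN}.
\]
By Lemma \ref{lem:basic}(ii), every block considered below has $N(\cdot)\le N$.

If $m\le j$, delete the entries $2,\ldots,m$, which have weight zero. Lemma \ref{lem:split} with one class and Lemma \ref{lem:one} give $K(x)\ge N-2\sqrt{jN}-2\sqrt N$.

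If $m>j$, apply Lemma \ref{lem:split} to $x'$ with the classes $\{1\}$ and $\{2,\ldots,m\}$. Write $N_a=N(x'_{J_a})$. Then $N_1+N_2\ge N-2\sqrt{jN}-1$, and $K(x'_{J_1})\ge N_1-2\sqrt N$ by Lemma \ref{lem:one}. We claim that
\begin{equation}\label{eq:block2}
K(x'_{J_2})\ge N_2-10\sqrt{jN}.
\end{equation}
If $j>N_2/100$, the right side is negative. Otherwise Theorem \ref{thm:random} applies to $\bX=\diag(x'_{J_2})$, whose smallest eigenvalue $x_{j+1}$ has multiplicity at least $j\ge\sqrt{N_2}$. Let $k=\lfloor N_2-3\sqrt{jN_2}\rfloor$, and let $\bM=\bO\T\bX\bO$ with $\bO$ a Haar orthogonal matrix. For a set $S$ of size $k$, the condition $\bM(S^C)\succeq0$ says that the form of $\bX$ is nonnegative on the range of $\bO_{S^C}$. This has probability at most $e^{-j^2/384}<e^{-N\Lambda}$. There are at most $(et/k)^k\le e^{N\Lambda}$ such sets. Hence some $\bO$ gives $\kappa(\bM)\ge k+1$, which proves \eqref{eq:block2}.

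By Lemma \ref{lem:basic}(i), in both cases
\[
K(x)\ge N-12\sqrt{jN}-2\sqrt N-1\ge N-13\sqrt{jN}.
\]
It remains to note that $j\le21\sqrt{N\Lambda}$ and $13\sqrt{21}<60$.
\end{proof}

\subsection{Removing the dependence on the dimension}

We first treat lists whose negative entries are equal and whose positive entries are very large.

\begin{lemma}\label{lem:light}
Let $x$, $m$, $q_i$ and $Q$ be as in Lemma \ref{lem:round}, and put $R=(\sqrt m+\sqrt Q)^2$. If $q_i\le R^{-2}$ for all $i$, then $K(x)\ge R-O(R^{10/11})$.
\end{lemma}

\begin{proof}
We may assume that $R$ exceeds a large absolute constant. Put
\[
p=\lceil R^{12/11}\rceil,\qquad j=\lceil24\sqrt p\rceil,\qquad h=3\sqrt{jp}=O(R^{9/11}).
\]
If $\min\{m,Q\}\le h$, then \eqref{eq:sandwich} gives $K(x)\ge\max\{m,Q\}\ge R-2\sqrt{Rh}$, which suffices. Assume now that $m,Q>h$, and put
\[
q=\frac{Q-1}p,\qquad Q'=q(p-R),\qquad k=\big\lfloor(\sqrt{m-h}+\sqrt{Q'})^2\big\rfloor\le R .
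\]
We have $\sqrt{m-h}\ge\sqrt m-\sqrt h$ and $\sqrt{Q'}\ge(\sqrt Q-1)(1-R^{-1/11})\ge\sqrt Q-1-R^{9/22}$. Hence $k\ge R-O(R^{10/11})$, and it is enough to prove $K(x)>k$.

Since $q+\max_iq_i\le Q/p$, we can greedily partition the indices into $p$ groups such that the $q_i$ in each group add up to at least $q$. Let $\bOm$ be a $p\times m$ standard Gaussian matrix. For each $i$ in group $a$, let $\bu_i\T$ be the $a$-th row of $\bOm$. Suppose that a set $S$ with $|S|\le k$ satisfies \eqref{eq:round} and contains $\ell_a$ indices from group $a$. Then
\begin{equation}\label{eq:ell}
\bOm\T\diag(z)\,\bOm\succeq0,\qquad\text{where }z_a=\ell_a-q .
\end{equation}

Fix nonnegative integers $\ell_a$ with sum at most $k$. At least $p-R\ge j$ of them vanish, so the smallest entry $-q$ of $z$ has multiplicity at least $j$. For $0\le\theta<1/q$, the quantity $\theta z_a/(1+\theta z_a)$ is at most $-\theta q$ if $\ell_a=0$, and at most $\ell_a\theta/(1+\theta)$ if $\ell_a\ge1$. Summing over $a$,
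\[
p-F_z(\theta)\le\frac{k\theta}{1+\theta}-Q'\theta\le(\sqrt k-\sqrt{Q'})_+^2\le m-h .
\]
Thus $p\ge N(z)\ge p-m+h\ge p/2$. It follows that $\sqrt{N(z)}\le j\le N(z)/100$ and $p-m\le N(z)-3\sqrt{jN(z)}$.

The range of $\bOm$ is a uniformly random subspace of codimension $p-m$. By Theorem \ref{thm:random}, \eqref{eq:ell} has probability at most $e^{-j^2/384}\le e^{-3p/2}<4^{-p}$. There are $\binom{p+k}k\le4^p$ choices of $(\ell_a)$. So for some $\bOm$, no set of size at most $k$ satisfies \eqref{eq:round}. Lemma \ref{lem:round} now gives $K(x)>k$.
\end{proof}

\begin{prop}\label{prop:B}
If $x$ has a negative entry and $N=N(x)$, then $K(x)\ge N-O(N^{11/12})$.
\end{prop}

\begin{proof}
Assume \eqref{eq:norm} and $N\ge2$, and put $\delta=N^{-1/12}$. Call an entry \emph{light} if $r_i\le(2N)^{-2}$. The light entries are the largest positive ones. Let $\Sigma$ be the sum of $r_i^2x_i$ over the nonnegative entries that are not light. By \eqref{eq:norm}, there is a first index $i_0\ge1$ with $x_{i_0}<0$ and $\sum_{i\le i_0}r_i^2|x_i|\ge\Sigma$. Partition the negative entries into the following classes, in this order and omitting empty ones:
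\[
\{i:i<i_0\},\qquad\{i_0\},\qquad\{i>i_0:\ c<-x_i\le c+\delta\}\quad(c=0,\delta,2\delta,\ldots;\ c<1).
\]
Apply Lemma \ref{lem:split} with $u_i=r_i$. There are $O(1/\delta)$ blocks $J$, and
\begin{equation}\label{eq:sumnu}
\sum_J\nu(J)\ge N-O(1/\delta).
\end{equation}
By the choice of $i_0$, the block of the first kind receives no light entries, and the blocks of the third kind receive only light entries.

The block of the first kind has at most $4N^3$ entries, because $\sum_ir_i=N$. For this block Proposition \ref{prop:A} gives $K(x_J)\ge\nu(J)-O(N^{3/4}\log^{1/4}N)$. For the block of $i_0$, Lemma \ref{lem:one} gives $K(x_J)\ge\nu(J)-2\sqrt N$.

Consider a block $J$ of the third kind, with parameter $c$ and $m_J$ negative entries. For its light entries put $q_i=c/(c+x_i)$, so that $cr_i\le q_i\le r_i$. Let $Q_J$ be the sum of these $q_i$, and let
\[
R_J=(\sqrt{m_J}+\sqrt{Q_J})^2\le2\sum_{i\in J}r_i .
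\]
In particular $R_J\le2N$, so $q_i\le R_J^{-2}$. If $c>0$, increase the negative entries to $-c$, divide the block by $c$, and apply Lemma \ref{lem:light}. This gives
\begin{equation}\label{eq:KR}
K(x_J)\ge R_J-O(R_J^{10/11}).
\end{equation}
If $c=0$, then $R_J=m_J$, and \eqref{eq:KR} follows from Lemma \ref{lem:basic}(i).

We next compare $R_J$ with $\nu(J)$. Let $\rho_J$ be the sum of $r_i^2$ over the negative entries of $J$, and let $\tau$ be the sum of $r_i$ over its light entries. The sum of $r_i^2$ over all light entries is at most $1$. So the inequality $\sum_{i\in J}r_i^2x_i\le0$ gives $\tau\le(c+\delta)\rho_J+1$. Since $c\tau\le Q_J$,
\[
\tau\le\min\{\tau,c\rho_J\}+\delta\rho_J+1\le\sqrt{Q_J\rho_J}+\delta\rho_J+1 .
\]
By Cauchy--Schwarz,
\[
\nu(J)\le2\sqrt{m_J\rho_J}-\rho_J+2\tau\le2\sqrt{R_J\rho_J}-\rho_J+2\delta\rho_J+2\le R_J+2\delta\rho_J+2 .
\]

We have $\sum_J\rho_J\le N$ and $\sum_JR_J\le2N$. H\"older's inequality gives $\sum_JR_J^{10/11}=O(\delta^{-1/11}N^{10/11})$. Adding the bounds for all blocks and using \eqref{eq:sumnu}, we obtain
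\[
K(x)\ge N-O\big(\delta^{-1}+N^{3/4}\log^{1/4}N+\delta N+\delta^{-1/11}N^{10/11}\big)=N-O(N^{11/12}).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $x_i=\varepsilon/\lambda_i-1$, and choose $\bM$ with eigenvalue list $x$ and $\kappa(\bM)=K(x)$. By \eqref{eq:dict}, the matrix $\bA=\sqrt\varepsilon\,(\bI+\bM)^{-1/2}\in\mathcal M(\lambda)$ has $K_\varepsilon(\bA)=K(x)$. Now apply Propositions \ref{prop:A} and \ref{prop:B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The upper bound is Theorem \ref{thm:upper}. Let $C$ be as in Theorem \ref{thm:lower}. The inequality $N-CN^{11/12}\le k$ forces $N=O(k)$, and hence $N\le k+C'k^{11/12}$ for an absolute constant $C'$. Define $k'$ with this constant, and let $0<\varepsilon<E_{k'}(\lambda)$. By \eqref{eq:inverse}, $N_\varepsilon(\lambda)\ge k'+1$. Theorem \ref{thm:lower} then gives a matrix with $K_\varepsilon(\bA)>k$, so $W_k(\lambda)>\varepsilon$. Let $\varepsilon$ increase to $E_{k'}(\lambda)$.

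(ii) Let $I_s=\int_0^\infty(1+v^s)^{-1}dv=\frac{\pi/s}{\sin(\pi/s)}$. For fixed $c>0$ and $b=-ck^s$, comparison with an integral gives
\[
k^{s-1}\Phi(b)=\frac1k\sum_{i=1}^t\frac1{(i/k)^s+c}\longrightarrow c^{1/s-1}I_s .
\]
Hence $k^{-s}\big(b+(k+1)/\Phi(b)\big)\to c^{1-1/s}/I_s-c$. The limit is strictly concave on $(0,\infty)$. Its maximum is $(s-1)^{s-1}(sI_s)^{-s}$, attained at $c=((s-1)/(sI_s))^s$. The functions before the limit are concave on their whole domain, so their suprema converge to this maximum. This gives the stated asymptotics for $E_k(\lambda)$. The same holds for $E_{k'}(\lambda)$ because $k'/k\to1$, and (i) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

We combine Lemma \ref{lem:round} with the classical vertex argument of discrepancy theory \cite{BF}. A related Carath\'eodory reduction is used for row selection in \cite{Sun}.

\begin{proof}
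The list $x$ in \eqref{eq:dict} has $m$ entries $-1/2$ and $t-m$ entries $1/2$. Hence
\[
N=\min_{0\le\theta<1}\Big(\frac m{1-\theta}+\frac{t-m}{1+\theta}\Big)=\frac t2+\sqrt{m(t-m)}=\frac t2+5m^{3/2}.
\]
The matrix $\bM$ has the form $\frac12\bI-\bU\bU\T$, where $\bU\in\R^{t\times m}$ has orthonormal columns. Let $\bu_i\T$ be the rows of $\bU$. Then $\bM(S^C)\succeq0$ if and only if $\sum_{i\in S}\bu_i\bu_i\T\succeq\frac12\bI$.

The polytope $\{q\in[0,1]^t:\sum_iq_i\bu_i\bu_i\T=\frac12\bI\}$ contains $(\frac12,\ldots,\frac12)$, so it has a vertex $q$ with $\sum_iq_i\le t/2$. There are $m(m+1)/2\le m^2$ equations, so at most $m^2$ coordinates of $q$ are fractional. Let $Q\le m^2$ be their sum. Select all indices with $q_i=1$, and apply Lemma \ref{lem:round} to the fractional ones. The resulting set satisfies $\sum_{i\in S}\bu_i\bu_i\T\succeq\frac12\bI$ and
\[
|S|\le\frac t2-Q+(\sqrt m+\sqrt Q)^2\le\frac t2+3m^{3/2}=N-2m^{3/2}.
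\]
Since $N\le26m^2$, we have $N^{3/4}\le12m^{3/2}$, and the theorem follows.
\end{proof}

We do not know whether the exponent $11/12$ in the dimension-free bound can be lowered to $3/4$.

\end{document}
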